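\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\DY}{Y^{\diamond}}
\newcommand{\dy}{y^{\diamond}}
\newcommand{\DQ}{Q^{\diamond}}
\newcommand{\dq}{q^{\diamond}}
\newcommand{\NBV}{NBV_{loc}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\newcommand{\parttitle}[1]{\bigskip\begin{center}\Large\bf #1\end{center}}

\title{Twin semigroups and instantaneous feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Diekmann and Verduyn Lunel base their theory of delay equations on three theorems about finite rank perturbations of twin semigroups. We obtain all three from one short argument. The perturbation is written as a relation between the present state and the present cumulative input, in which neither the generator nor an integral occurs. Shifting this relation gives the semigroup law, and taking its Laplace transform gives the generator. Part I contains the argument. Part II treats bounded perturbations, for which the topological assumptions on the dual pair turn out to be superfluous. Part III treats the unbounded perturbations that describe neutral equations.
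\end{abstract}

\section{Introduction}

A perturbation of finite rank is a feedback loop: finitely many numbers are read off from the state, and these numbers force the system in finitely many directions. A delay equation arises when such a loop is attached to a translation semigroup.

In \cite{DVL} Diekmann and Verduyn Lunel work this out on state spaces that contain the fundamental solution. Translation is not strongly continuous on such spaces, so they use twin semigroups, which are the integrable semigroups on norming dual pairs of Kunze \cite{Kun11}. Their main result says that the variation-of-constants formula yields a twin semigroup with the expected generator. It has three versions:
\begin{itemize}
\item[--] for bounded perturbations, which describe retarded equations \cite[Theorem 6.1]{DVL};
\item[--] for relatively bounded perturbations of the type found in renewal equations with a measure as kernel \cite[Theorem 10.1]{DVL};
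\item[--] for relatively bounded perturbations of the type found in neutral differential equations \cite[Theorem 10.2]{DVL}.
\end{itemize}
The proofs manipulate a renewal equation. Since this equation has memory, restarting it at a later time requires an identity between several Stieltjes integrals \cite[Lemma 10.3]{DVL}. Next the growth of the resolvent kernel is estimated. Finally the Laplace transform of the semigroup and the resolvent of the proposed generator are computed separately and compared. All this is done once in the bounded and once in the unbounded case.

The aim of this paper is to give a simpler proof. We keep the construction of \cite{DVL}, but observe that the renewal equation is equivalent to
\[
v(t)=\DQ\bigl(u(t)-u(0)-qv(t)\bigr),
\]
where $u$ is the state, $v$ is the cumulative input, and $q$, $\DQ$ specify the perturbation. This relation has no memory. The semigroup law follows by subtracting two instances of it, and the growth bounds follow from the semigroup law. Its Laplace transform, together with that of the variation-of-constants formula, is already the resolvent equation of the perturbed generator.

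Several ideas are borrowed. Cumulative outputs and Stieltjes renewal equations come from \cite{DGT}. Obtaining a semigroup from the unique solvability of a time-invariant loop is standard in systems theory \cite{Sal,Wei,Sta}, and the relation above is an abstract form of the usual integrated version of a neutral equation \cite[Chapter 9]{HVL}. The arguments for the existence of weak integrals are adapted from \cite{Kun11} and \cite{DVL}, and are given in full. Related perturbation theorems assume strong continuity \cite{ABE} or the strong Feller property \cite{Kun13}, neither of which is available here. The theory of \cite{DVL} is reviewed, and extended to time-dependent perturbations, in \cite{VL}.

Section 2 fixes the notation and Section 3 contains the main argument. The three theorems are deduced in Sections 4 and 5, the first of them for an arbitrary norming dual pair. Section 6 is an application to neutral differential equations. The elementary rules for scalar convolution that we use are proved in Appendix A.

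\parttitle{Part I: Twin semigroups in a feedback loop}

\section{Twin semigroups and Stieltjes convolution}

Real Banach spaces $Y$ and $\DY$ with a bilinear pairing $\pa{\dy}{y}$ form a {\sl norming dual pair} if the pairing embeds each of them isometrically in the dual of the other. We identify both spaces with their images, which are norm closed. So it makes sense to say that a linear functional on $\DY$ belongs to $Y$, and vice versa.

A {\sl twin operator} is a bounded bilinear form $(\dy,y)\mapsto\dy Ly$ whose partial maps satisfy $Ly\in Y$ and $\dy L\in\DY$. Sums, products and norm limits of twin operators are twin operators. A {\sl twin semigroup} is a semigroup $\{S(t)\}_{t\ge0}$ of twin operators such that $S(0)=I$, $\|S(t)\|\le Me^{\omega t}$ for some $M$ and $\omega$, all functions $t\mapsto\dy S(t)y$ are measurable, and
\[
\dy\Sb(\lambda)y=\int_0^\infty e^{-\lambda t}\,\dy S(t)y\,dt
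\]
defines a twin operator for $\mathrm{Re}\,\lambda>\omega$. It suffices to check the last requirement for one $\lambda>\omega$, and $\Sb$ satisfies the resolvent identity \cite[Proposition 5.2]{Kun11}. The possibly multi-valued {\sl generator} $C$ is defined, independently of $\lambda$, by
\begin{equation}\label{gen}
z\in Cx\quad\Longleftrightarrow\quad x=\Sb(\lambda)(\lambda x-z).
\end{equation}
A bar will always denote the Laplace transform.

Let $\NBV$ consist of the functions on $[0,\infty)$ that are locally of bounded variation, right continuous on $(0,\infty)$ and zero at $0$. If $f$ agrees with such a function on $(0,\infty)$, then $df$ is the measure with $df([0,t])=f(t)$ for $t>0$. Its atom at $0$ is $f(0+)$. We write $*$ for the convolution of functions and measures on $[0,\infty)$, for instance $(f*\mu)(t)=\int_{[0,t]}f(t-\tau)\,\mu(d\tau)$.

In a Stieltjes convolution $w\star v$ one of the two factors has to supply the measure. We call the left factor a {\sl response} and the right factor an {\sl input}, and we work in any one of the following settings.
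\begin{center}
\begin{tabular}{llll}
 & responses $w$ & inputs $v$ & $w\star v$\\ \hline
(A) & Borel & $\NBV$ & $w*dv$\\
(A$_0$) & Lebesgue measurable & locally abs.\ continuous & $w*dv$\\
(B) & $\NBV$, apart from $w(0)$ & Borel & $dw*v$
\end{tabular}
\end{center}
In all three, responses and inputs are locally bounded and inputs vanish at $0$. The last column applies for $t>0$, and $(w\star v)(0)=0$. For vectors and matrices the conditions are meant entrywise and products are matrix products. Put $\Delta_sv=v(s+\cdot)-v(s)$. The main argument uses only the following rules, which are the same in each setting.

\begin{lemma}\label{rules}
Let $w$ be a response and let $v$ and $f$ be inputs.
\begin{itemize}
\item[(i)] The function $w\star v$ is locally bounded and Borel, $1\star v=v$, and $\int_0^t(w\star v)(\tau)\,d\tau=(w*v)(t)$.
\item[(ii)] For $s,t>0$, the function $\Delta_sv$ is an input, $w(t+\cdot)$ is a response, and
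\[
(w\star v)(s+t)=\bigl(w(t+\cdot)\star v\bigr)(s)+(w\star\Delta_sv)(t).
\]
\item[(iii)] Let $K$ be an $n\times n$-matrix valued input with $K\in\NBV$ and $K(0+)=0$. Then $dR=\sum_{j\ge1}(dK)^{*j}$ defines a function $R$ of the same kind, the resolvent of $K$. The equation $v=f+K\star v$ is solved by exactly one input, namely $v=f+R\star f$. Moreover, $w\star R$ is a response and $(w\star R)\star f=w\star(R\star f)$.
\end{itemize}
\end{lemma}

\section{The feedback law and the perturbed semigroup}

In this section the following are given:
\begin{itemize}
\item[--] a twin semigroup $\{S_0(t)\}$ with generator $C_0$ on a norming dual pair $(Y,\DY)$;
\item[--] a row $q$ of $n$ elements of $Y$ and a column $\DQ$ of $n$ elements of $\DY$, viewed as maps $q:\BR^n\to Y$ and $\DQ:Y\to\BR^n$.
\end{itemize}
We look for a twin semigroup with generator
\begin{equation}\label{C}
\mathcal D(C)=\mathcal D(C_0),\qquad Cx=\{z+q\DQ z\mid z\in C_0x\}.
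\end{equation}
Following \cite{DVL}, define for $t\ge0$
\begin{equation}\label{data}
W_0(t)=S_0(t)q,\qquad V_0(t)=\DQ(S_0(t)-I),\qquad K(t)=V_0(t)q.
\end{equation}
Convolutions involving $W_0$ or $V_0$ are understood after pairing. Thus $(W_0\star v)(t)$ is the functional $\dy\mapsto(\dy W_0\star v)(t)$, and $(w\star V_0)(t)$ is the functional $y\mapsto(w\star V_0y)(t)$.

A formal calculation explains the proof. The inclusion $\dot u\in Cu$ says that $\dot u=z+q\dot v$ with $z\in C_0u$ and $\dot v=\DQ z$. We use the equation itself to eliminate $z$, which gives $\dot v=\DQ(\dot u-q\dot v)$. Integration with $u(0)=y$ and $v(0)=0$ leads to
\begin{align}
u(t)&=S_0(t)y+(W_0\star v)(t),\label{voc}\\
v(t)&=\DQ\bigl(u(t)-y-qv(t)\bigr).\label{law}
\end{align}
We call $(u,v)$ a {\sl trajectory from $y$} if $v$ is an input and these two equations hold for all $t\ge0$.

\begin{theorem}\label{main}
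Let $K\in\NBV$ with $K(0+)=0$. Assume that, in one of the three settings,
\begin{itemize}
\item[(H1)] $V_0y$ is an input for all $y\in Y$, and $\dy W_0$ is a response for all $\dy\in\DY$;
\item[(H2)] $(W_0\star v)(t)\in Y$ and $(w\star V_0)(t)\in\DY$ for all inputs $v$, all responses $w$ and all $t>0$.
\end{itemize}
Let $R$ be the resolvent of $K$ and put $V=V_0+R\star V_0$ and $W=W_0+W_0\star R$. Then every $Vy$ is an input, every $\dy W$ is a response, and
\begin{equation}\label{S}
S=S_0+W_0\star V=S_0+W\star V_0
\end{equation}
is a twin semigroup with generator \eqref{C}.
\end{theorem}

\begin{proof}
{\sl Step 1: twin operators.} Lemma \ref{rules}(iii) gives the assertions about $V$ and $W$ and the equality of the two bilinear forms in \eqref{S}. By (H2), the first form shows that $S(t)y\in Y$ and the second that $\dy S(t)\in\DY$. Taking the rows of $R$ for $w$ in (H2), we see that the components of $V(t)$ belong to $\DY$. The functions $\dy S(\cdot)y$ and $V(\cdot)y$ are measurable and locally bounded. By the uniform boundedness principle, applied on $\DY$ and then on $Y$, the norms $\|S(t)\|$ and $\|V(t)\|$ are locally bounded.

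\smallskip
{\sl Step 2: trajectories.} Let $v$ be any input and define $u$ by \eqref{voc}. Since $\DQ W_0=\DQ q+K$ and $1\star v=v$, we have
\[
\DQ(u-y-qv)=V_0y+K\star v.
\]
So \eqref{law} holds if and only if $v=Vy$. In other words, $(Sy,Vy)$ is the one and only trajectory from $y$.

\smallskip
{\sl Step 3: shifting.} Let $(u,v)$ be this trajectory and let $s,t>0$. Apply Lemma \ref{rules}(ii) to $w=\dy W_0$, for which $w(t+\cdot)=(\dy S_0(t))W_0$. This gives
\[
u(s+t)=S_0(t)u(s)+(W_0\star\Delta_sv)(t).
\]
Subtracting \eqref{law} at time $s$ from \eqref{law} at time $s+t$ gives
\[
\Delta_sv(t)=\DQ\bigl(u(s+t)-u(s)-q\Delta_sv(t)\bigr).
\]
Hence $(u(s+\cdot),\Delta_sv)$ is the trajectory from $u(s)$, that is,
\[
S(s+t)=S(t)S(s),\qquad V(s+t)=V(s)+V(t)S(s).
\]
Clearly $S(0)=I$. If $N\ge1$ bounds $\|S\|$ and $\|V\|$ on $[0,1]$, iteration yields $\|S(t)\|\le N^{t+1}$ and $\|V(t)\|\le(t+1)N^{t+1}$.

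\smallskip
{\sl Step 4: Laplace transformation.} Let $\lambda$ be real and large, and put $x=\Sb(\lambda)y$ and $c=\lambda\overline v(\lambda)$. For $w=\dy W_0$, the functions $w$, $v$ and $w\star v=\dy(S-S_0)y$ are exponentially bounded, so $\overline{w\star v}=\lambda\overline w\,\overline v$ by Lemma \ref{rules}(i). The transforms of \eqref{voc} and \eqref{law} are therefore
\begin{equation}\label{sys}
x=\Sb_0(\lambda)(y+qc),\qquad c=\DQ(\lambda x-y-qc).
\end{equation}
Now regard \eqref{sys} as a system for $(x,c)\in Y\times\BR^n$. In terms of $z=\lambda x-y-qc$ it reads, by \eqref{gen}, $z\in C_0x$ and $c=\DQ z$. So $x$ is the first component of a solution exactly when $\lambda x-y\in Cx$.

Substituting the first equation into the second gives
\[
\bigl(I-\lambda\overline K(\lambda)\bigr)c=\DQ\bigl(\lambda\Sb_0(\lambda)-I\bigr)y.
\]
As $K$ is exponentially bounded, $\lambda\overline K(\lambda)=\int_0^\infty e^{-\tau}K(\tau/\lambda)\,d\tau$ tends to $K(0+)=0$ for $\lambda\to\infty$. So for large $\lambda$ the solution of \eqref{sys} is unique, and $c=P^\diamond y$ for a column $P^\diamond$ of elements of $\DY$. Thus $\Sb(\lambda)=\Sb_0(\lambda)(I+qP^\diamond)$ is a twin operator, and $x=\Sb(\lambda)y$ if and only if $\lambda x-y\in Cx$. By \eqref{gen}, $C$ is the generator.
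\end{proof}

It remains to verify (H1) and (H2) in the three situations of \cite{DVL}.

\parttitle{Part II: Bounded perturbations}

\section{Finite rank perturbation on an arbitrary norming dual pair}

Let $\{S_0(t)\}$, $q$ and $W_0$ be as in Section 3, and let $\dq$ be a column of $n$ elements of $\DY$. Put
\[
B=q\dq,\qquad g(t)=\dq S_0(t),\qquad k(t)=\dq S_0(t)q,\qquad r=\sum_{j\ge1}k^{*j}.
\]
The next result is \cite[Theorem 6.1]{DVL} without the assumption that the pair is ``suitable for twin perturbation''.

\begin{theorem}\label{bounded}
The formula
\begin{equation}\label{Sbd}
S=S_0+W_0*(g+r*g)=S_0+(W_0+W_0*r)*g
\end{equation}
defines a twin semigroup with generator $C_0+B$, and
\begin{equation}\label{duh}
S(t)-S_0(t)=\int_0^tS_0(t-\tau)BS(\tau)\,d\tau=\int_0^tS(t-\tau)BS_0(\tau)\,d\tau.
\end{equation}
\end{theorem}

\begin{proof}
Multiplying $S_0(t)$ by $e^{-\alpha t}$ multiplies $W_0$, $g$, $k$, $r$ and $S$ by the same factor and shifts generators by $-\alpha$. So we may assume that $S_0$ has a negative exponent $\omega$. Then
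\begin{equation}\label{int}
\int_0^sS_0(\tau)\,d\tau=\Sb_0(0)\bigl(I-S_0(s)\bigr).
\end{equation}
Choose $\DQ=-\dq\Sb_0(0)$. By \eqref{gen}, $\DQ z=\dq x$ for $z\in C_0x$, so \eqref{C} is $C_0+B$. By \eqref{int}, $V_0(t)=\int_0^tg$ and $K(t)=\int_0^tk$. Hence (H1) holds in setting (A$_0$), $dR=r\,dt$, and \eqref{S} is \eqref{Sbd}.

For $h\in L^1(0,t)$ the form $L_h=\int_0^th(\tau)S_0(\tau)\,d\tau$ has norm at most $M\|h\|_1$. By \eqref{int} it is a twin operator if $h$ is a step function, and hence for every $h$. Now $(W_0\star v)(t)$ is a sum of $n$ terms of the form $L_hq_j$, and $(w\star V_0)(t)$ is a sum of $n$ terms of the form $\dq_jL_h$. So (H2) holds and Theorem \ref{main} applies.

Finally, \eqref{Sbd} gives $\dq S=g+r*g$ and $Sq=W_0+W_0*r$, whence \eqref{duh}.
\end{proof}

The twin property of $L_h$ can also be read off from \cite[Proposition 4.9 and Theorem 5.8]{Kun11}.

\parttitle{Part III: Unbounded perturbations}

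\section{Relatively bounded finite rank perturbation}

Let $E$ be one member of a norming dual pair and $F$ the other. We say that $E$ has {\sl property} (P) if $(E,\sigma(E,F))$ is sequentially complete and every sequentially continuous linear functional on it is continuous, and so belongs to $F$.

In this section
\begin{itemize}
\item[--] $\{S_0(t)\}$, $q$ and $\DQ$ are as in Section 3, and measurable means Borel measurable, as the Stieltjes integrals require;
\item[--] the kernel $K$ in \eqref{data} belongs to $\NBV$ and is continuous at $0$;
\item[--] $R$, $V$ and $W$ are defined as in Theorem \ref{main}, in setting (A) for the first theorem below and in setting (B) for the second.
\end{itemize}
The following results are Theorems 10.1 and 10.2 of \cite{DVL}.

\begin{theorem}\label{thA}
Suppose that $\DY$ has property {\rm(P)} and that $V_0y\in\NBV$ for all $y\in Y$. Then $Vy\in\NBV$ for all $y\in Y$, and
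\[
S(t)=S_0(t)+\int_{[0,t]}W_0(t-\tau)\,V(d\tau),\quad t>0,\qquad S(0)=I,
\]
is a twin semigroup with generator \eqref{C}.
\end{theorem}

\begin{theorem}\label{thB}
Suppose that $Y$ has property {\rm(P)} and that $\dy W_0$, redefined as zero at $0$, belongs to $\NBV$ for all $\dy\in\DY$. Then $\dy W$ has this property too, and
\[
S(t)=S_0(t)+\int_{[0,t]}W(d\tau)\,V_0(t-\tau)
\]
is a twin semigroup with generator \eqref{C}.
\end{theorem}

One lemma serves for both; compare \cite[Lemma 4.6]{Kun11} and \cite[Section 8]{DVL}.

\begin{lemma}\label{rep}
Let $E$ have property {\rm(P)} and let $t>0$.
\begin{itemize}
\item[(a)] Let $a:[0,t]\to F$ be bounded, with $\pa{a(\cdot)}{e}$ Borel for all $e\in E$. For every finite signed measure $\mu$, the functional $e\mapsto\int_{[0,t]}\pa{a}{e}\,d\mu$ belongs to $F$.
\item[(b)] Let $b:[0,\infty)\to E$ satisfy $\pa{f}{b(\cdot)}\in\NBV$ for all $f\in F$. For every bounded Borel function $h$, the functional $f\mapsto\int_{[0,t]}h\,d\pa{f}{b}$ belongs to $E$.
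\end{itemize}
\end{lemma}

\begin{proof}
(a) A $\sigma(E,F)$-convergent sequence is norm bounded. By dominated convergence the functional is sequentially continuous.

(b) The functions $h$ for which the assertion holds form a vector space. It contains the indicator of $[0,s]$ for $0<s\le t$, since this yields $b(s)$. By dominated convergence and sequential completeness, it is closed under pointwise limits of bounded sequences. By the monotone class theorem it contains all bounded Borel functions.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
In both cases (H1) holds by assumption. For Theorem \ref{thA} take $E=\DY$ in Lemma \ref{rep}. Then (a) gives $(W_0\star v)(t)\in Y$ and (b) gives $(w\star V_0)(t)\in\DY$. For Theorem \ref{thB} take $E=Y$. Then (b) gives the first of these inclusions and (a) the second. So (H2) holds and Theorem \ref{main} applies.
\end{proof}

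\begin{remark}
Our statements make three conventions of \cite{DVL} explicit. The same element $z\in C_0x$ is used in both terms of \eqref{C}. The Stieltjes convolution of two $\NBV$ functions is the distribution function of the convolution of their measures, as in \cite[Theorem A.5]{DVL}. And the normalization $W_0(0)=0$ serves only to define the measure $dW_0$. As an integrand, $W_0$ has the value $q$ at $0$, as in the proofs of \cite[Lemma 10.3 and Theorem 12.5]{DVL}.
\end{remark}

\section{NFDE -- the feedback law as a neutral equation}

The feedback law also shortens the identification of the abstract semigroup with the solution operators of a neutral functional differential equation \cite[Theorem 11.1]{DVL}. Let $Y$ be the space of bounded Borel functions $[-1,0]\to\BR^n$ and let $\DY=NBV([0,1],\BR^n)$, with
\[
\pa{\dy}{\varphi}=\int_{[0,1]}\dy(d\sigma)\,\varphi(-\sigma).
\]
Then $Y$ has property (P), see Appendix B. Let $\zeta$ and $\eta$ be $n\times n$-matrices with rows in $\DY$, extended as constants beyond $1$, and assume that $\eta(0+)=0$. Write $x_t(\theta)=x(t+\theta)$. The integrated form of $\frac{d}{dt}[x(t)-\pa{\eta}{x_t}]=\pa{\zeta}{x_t}$, $x_0=\varphi$, is
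\begin{equation}\label{nfde}
x(t)=\varphi(0)+\int_0^t\pa{\zeta}{x_\tau}\,d\tau+v(t),\qquad v(t)=\pa{\eta}{x_t-\varphi}.
\end{equation}

Let $q(0)=I$ and $q(\theta)=0$ for $\theta<0$. The shifts $\varphi\mapsto\varphi(\min\{t+\cdot,0\})$ act on measures by push-forward and, by Fubini's theorem, form a twin semigroup. Perturb it according to Theorem \ref{bounded} with $\dq=\zeta$, and call the result $S_0$. Evaluating \eqref{duh} at $\theta$ shows that $S_0(t)\varphi=z_t$, where $z$ solves \eqref{nfde} with $\eta=0$.

\begin{theorem}
Theorem \ref{thB} applies to $S_0$, $q$ and $\DQ=\eta$. The resulting semigroup satisfies $S(t)\varphi=x_t$, where $x$ is the unique locally bounded Borel solution of \eqref{nfde} with $x_0=\varphi$.
\end{theorem}

\begin{proof}
We have $W_0(t)=X_t$, where $X$ vanishes on $[-1,0)$, while on $[0,\infty)$ it is locally Lipschitz and satisfies $X=I+\zeta*X$. So $\dy W_0$ is the distribution function of $d\dy*dX$. Since $\eta(0+)=0$, we get $\DQ q=0$, $K\in\NBV$ and $K(0+)=0$. Thus Theorem \ref{thB} applies.

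Let $(u,v)$ be the trajectory from $\varphi$, and extend $\xi=dX*v$ by zero to negative times. Evaluating \eqref{voc} at $\theta$ gives $u(t)=x_t$ with $x=z+\xi$. The equation for $X$ implies $\xi=v+\zeta*\xi$, and adding the equation for $z$ gives the first half of \eqref{nfde}. The second half is \eqref{law}. Uniqueness follows from Lemma \ref{rules}(iii) with the kernel $\eta(t)+\int_0^t\zeta$.
\end{proof}

\section{Discussion}

In the proof of Theorem \ref{main} the renewal equation serves only to construct the unique trajectory from each initial state. The dynamical properties are then read off from \eqref{voc} and \eqref{law}. Hence we need no identity for shifted kernels and no growth estimate for $R$ or for the variation of $K$. The three theorems differ only in the reason why the two integrals in (H2) lie in the right spaces.

For bounded perturbations this is automatic. In Theorem \ref{thA}, by contrast, property (P) cannot simply be omitted. Let $Y$ consist of the finite signed measures on $[0,\infty)$ without singular continuous part, and let $\DY$ consist of the bounded Borel functions. Let $S_0$ be translation to the right, $q$ the Dirac measure at $0$, and $\DQ$ the Cantor function, extended by $1$. Then $K=\DQ$ and all other hypotheses hold. But $S(t)q-S_0(t)q$ is the image of $dR|_{[0,t]}$ under $\tau\mapsto t-\tau$. Since $dR\ge dK$, this measure does not belong to $Y$ for any $t>0$.

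\appendix

\section{The rules for scalar convolution}

\begin{proof}[Proof of Lemma \ref{rules}]
By Fubini's theorem, the convolution of a Radon measure on $[0,\infty)$ with a locally bounded Borel function is locally bounded and Borel, and convolution is associative. Setting (A$_0$) is covered by the arguments for (A): the measures $dv$, $df$, $dK$ and $dR$ are then absolutely continuous, so $w$ may be changed on a null set.

(i) On $(0,\infty)$ we have $v=1*dv$ in (A) and $w=1*dw$ in (B). Hence $1*(w\star v)=w*v$ in both. Also $1\star v=v$, in (B) because $d1$ is the Dirac measure $\delta$ at $0$.

(ii) In (A), split the integral over $[0,s+t]$ into $[0,s]$ and $(s,s+t]$, and note that $d\Delta_sv$ is the translate of $dv|_{(s,\infty)}$. In (B), the measure of $w(t+\cdot)$ is $w(t)\delta$ plus the translate of $dw|_{(t,\infty)}$. The two terms on the right hand side are therefore
\[
w(t)v(s)+\int_{(t,s+t]}w(d\tau)\,v(s+t-\tau)
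\]
and
\[
\int_{[0,t]}w(d\tau)\,v(s+t-\tau)-w(t)v(s).
\]

(iii) Fix $T>0$. The norm $\int_{[0,T]}e^{-\gamma\tau}|\mu|(d\tau)$ is submultiplicative under convolution. For $\mu=dK$ and large $\gamma$ it is less than $1$, since $dK$ has no atom at $0$. So the series for $dR$ converges in variation on $[0,T]$, its sum has no atom at $0$, and $I\delta+dR$ is the two-sided inverse of $I\delta-dK$.

For $L=K$ or $L=R$ we have $L(t)=dL([0,t])$ for all $t\ge0$, including $t=0$. Consequently $L\star v$ is an input and $w\star L$ is a response, with
\[
\begin{array}{lll}
d(L\star v)=dL*dv,\quad & w\star L=w*dL & \text{in (A)},\\[2pt]
L\star v=dL*v, & d(w\star L)=dw*dL\quad & \text{in (B)}.
\end{array}
\]
The remaining assertions follow from the associativity of $*$.
\end{proof}

\section{Property (P) for bounded Borel functions}

This fact, which is part of \cite[Theorem B.1]{DVL}, is used only in Section 6. It suffices to consider scalar functions, paired with finite signed measures.

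A weak Cauchy sequence is norm bounded and, as pairing with Dirac measures shows, converges pointwise. By dominated convergence it converges weakly to its pointwise limit.

If $\Lambda$ is a sequentially continuous linear functional, then it preserves pointwise limits of bounded sequences. So $\mu(A)=\Lambda(\chi_A)$ is a finite signed measure. The identity $\Lambda(\varphi)=\int\varphi\,d\mu$ holds for simple functions and, by passing to the limit, for all bounded Borel functions.

\begin{thebibliography}{99}

\bibitem{ABE} M. Adler, M. Bombieri and K.-J. Engel, On perturbations of generators of $C_0$-semigroups, arXiv:1402.1353.

\bibitem{DGT} O. Diekmann, M. Gyllenberg and H.R. Thieme, Perturbing semigroups by solving Stieltjes renewal equations, \emph{Differential Integral Equations} 6 (1993), 155--181.

\bibitem{DVL} O. Diekmann and S.M. Verduyn Lunel, Twin semigroups and delay equations, \emph{J. Differential Equations} 286 (2021), 332--410; arXiv:1906.03409.

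\bibitem{HVL} J.K. Hale and S.M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, 1993.

\bibitem{Kun11} M. Kunze, A Pettis-type integral and applications to transition semigroups, \emph{Czechoslovak Math. J.} 61 (2011), 437--459; arXiv:0901.1771.

\bibitem{Kun13} M. Kunze, Perturbation of strong Feller semigroups and well-posedness of semilinear stochastic equations on Banach spaces, arXiv:1101.2369.

\bibitem{Sal} D. Salamon, Infinite-dimensional linear systems with unbounded control and observation: a functional analytic approach, \emph{Trans. Amer. Math. Soc.} 300 (1987), 383--431.

\bibitem{Sta} O.J. Staffans, \emph{Well-Posed Linear Systems}, Cambridge University Press, 2005.

\bibitem{VL} S.M. Verduyn Lunel, The twin semigroup approach towards periodic neutral delay equations, in: D. Breda (ed.), \emph{Controlling Delayed Dynamics}, Springer, 2023.

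\bibitem{Wei} G. Weiss, Regular linear systems with feedback, \emph{Math. Control Signals Systems} 7 (1994), 23--57.

\end{thebibliography}

\end{document}
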